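\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Optimal bounds for heat semigroups on von Neumann algebras of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We find, up to constants, the best bound in terms of $r$ and $\arg z$ for the multiplier $\lambda_g\mapsto e^{-z|g|^r}\lambda_g$ on any non-elementary hyperbolic or relatively hyperbolic group. With $K=|z|/\re z$, it is $\sqrt{K(1+rK)(1+|r-1|K)}$, both for the norm and for the completely bounded norm. This sharpens a theorem of Mei and de la Salle and shows that their exponent $3/2$ is optimal for every $r\neq1$. The lower bound comes from a transference to radial multipliers on $\R^3$. We also extend their Hankel criterion to relatively hyperbolic groups and prove a converse, which characterizes the radial multipliers that are completely bounded uniformly under dilations.
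\end{abstract}

\section{Introduction}
Let $\Delta$ be the Laplacian on $\R^n$, $n\geq2$. For $r>0$ and $\re z>0$ the operator $e^{-z(-\Delta)^{r/2}}$ is bounded on $L^\infty(\R^n)$. By homogeneity, its norm depends only on $r$ and on
\[K=\frac{|z|}{\re z}\simeq 1+|\tan(\arg z)|.\]
As $z$ approaches the imaginary axis, this norm grows like $K^{n/2}$ for the heat semigroup ($r=2$), and like $K^{(n-1)/2}$ for the Poisson semigroup ($r=1$).

On a discrete group $\Gamma$ with a length function $|\cdot|$, a function $\phi\colon\N\to\C$ defines the radial multiplier $m_\phi\colon\lambda_g\mapsto\phi(|g|)\lambda_g$ on the von Neumann algebra $\mathcal L(\Gamma)$. The operators above are replaced by
\[S_z^r\colon\lambda_g\mapsto e^{-z|g|^r}\lambda_g.\]
Their study began with Haagerup's work on free groups \cite{H79}. The known criteria for complete boundedness involve the norms
\[\|\phi\|_{(l)}=\sup_n|\phi(n)|+\big\|(\phi(j+k)-\phi(j+k+l))_{j,k\geq0}\big\|_{S^1},\qquad l\geq1.\]
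On free groups $\|m_\phi\|_{cb}\simeq\|\phi\|_{(2)}$ by Haagerup, Steenstrup and Szwarc \cite{HSS10}, and Wysocza\'nski \cite{W95} obtained a similar description by $\|\phi\|_{(1)}$ for certain free products. Ozawa \cite{O08} proved that $\|S^1_z\|_{cb}\leq CK$ on every hyperbolic group. From his construction, Mei and de la Salle \cite{MS17} deduced that $\|m_\phi\|_{cb}\leq C\|\phi\|_{(1)}$ (see also \cite{HM12}), and then that
\begin{equation}\label{MS}
\|S_z^r\|_{cb}\leq C(1+r)K^{3/2}.
\end{equation}
They showed that the factor $r$ is needed on free groups, and suspected that the dependence on $K$ could be improved.

Later work includes the extension of the Hankel criterion to products of hyperbolic graphs by Vergara \cite{V19}. On free groups, Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite{GPPW26} showed that the boundary values of $S^1_z$ are in general unbounded on $L^p$ for $p\neq 2$, and Arhancet \cite{A26} found the exact rate of blow-up. As far as we know, the optimal form of \eqref{MS} has remained open even for free groups, and the necessity of a Hankel condition was known only for trees, free products and their direct products.

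We settle both points, in a wider setting. A \emph{relatively hyperbolic group} will mean a group $\Gamma$ with a finite symmetric generating set $X$, hyperbolic relative to subgroups $\Lambda_1,\dots,\Lambda_q$ in the sense of \cite{Os06}. We equip it with the word length $|\cdot|$ associated to $X\cup\Lambda_1\cup\dots\cup\Lambda_q$. The case $q=0$ is that of a hyperbolic group with an arbitrary word length. We call $\Gamma$ \emph{non-elementary} if its action on the corresponding Cayley graph has two loxodromic elements with disjoint pairs of fixed points. For $q=0$ this means that $\Gamma$ is not virtually cyclic.

Our first ingredient compares $\Gamma$ with $\R^3$.

\begin{thm}\label{transference}
Let $\Gamma$ be a non-elementary relatively hyperbolic group, or any finitely generated group containing $\mathbb F_2$, with a word length. Let $2\leq p\leq\infty$, and let $f\colon[0,\infty)\to\C$ be bounded, and smooth on $(0,\infty)$. Then
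\[\|f(\sqrt{-\Delta})v\|_{L^p(\R^3)}\leq\liminf_{t\to0}\|m_{f(t\cdot)}\|_{L^p(\hat\Gamma)\to L^p(\hat\Gamma)}\,\|v\|_{L^p(\R^3)}\]
for every radial function $v$ with $\hat v\in C_c^\infty(\R^3\setminus\{0\})$.
\end{thm}

The three-dimensional behaviour of the radial subalgebra of $\mathcal L(\mathbb F_2)$ is familiar. It underlies \cite{K84,BF06,GPPW26,A26}, and the intuition is attributed to Biane in \cite{GL26}. The additional point here is that a law of large numbers lets one use it for a length that is not radial on the free subgroup.

The second ingredient is the Hankel criterion, together with a converse.

\begin{thm}\label{hankel}
Let $\Gamma$ be a relatively hyperbolic group.
\begin{enumerate}
\item[(i)] There is $C$ such that $\|m_\phi\|_{cb}\leq C\|\phi\|_{(1)}$ for all $\phi$.
\item[(ii)] If $\Gamma$ is non-elementary, there are $l\geq1$ and $c>0$ such that $\|m_\phi\|_{cb}\geq c\|\phi\|_{(l)}$ for all $\phi$.
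\item[(iii)] If $\Gamma$ is non-elementary, then for every $f\colon[0,\infty)\to\C$,
\[c\,\sup_{t>0}\|f(t\cdot)\|_{(1)}\leq\sup_{t>0}\|m_{f(t\cdot)}\|_{cb}\leq C\sup_{t>0}\|f(t\cdot)\|_{(1)}.\]
\end{enumerate}
\end{thm}

For $q=0$, part (i) is the result of \cite{MS17}. Part (iii) says that all these groups have the same radial multipliers once uniformity under dilations is required. We can now state the main result.

\begin{thm}\label{main}
Let $\Gamma$ be a non-elementary relatively hyperbolic group. For $r>0$ and $\re z>0$ put
\[\Theta=\sqrt{K(1+rK)(1+|r-1|K)}.\]
There are an absolute constant $c>0$ and a constant $C$ depending only on $(\Gamma,|\cdot|)$ such that
\[c\,\Theta\leq\liminf_{t\to0}\|S^r_{tz}\|_{\mathcal L(\Gamma)\to\mathcal L(\Gamma)}\leq\sup_{t>0}\|S^r_{tz}\|_{cb}\leq C\,\Theta.\]
For $1\leq p\leq\infty$ and $1/r_0\leq r\leq r_0$, the same inequalities hold on $L^p(\hat\Gamma)$ with $\Theta^{|1-2/p|}$ in place of $\Theta$, and constants that also depend on $r_0$.
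\end{thm}

One has $\Theta\simeq(1+r)K+\sqrt{r|r-1|}\,K^{3/2}$. Thus the exponent $3/2$ in \eqref{MS} cannot be lowered for any $r\neq1$, on any non-elementary hyperbolic group. The bound \eqref{MS} is not optimal near $r=0$ and $r=1$, where $\Theta$ describes the transition to the exponent $1$. The upper bounds do not need $\Gamma$ to be non-elementary, and the lower bounds hold for all the groups of Theorem \ref{transference}.

It is natural to hope that $\|m_\phi\|_{cb}$ is always equivalent to $\|\phi\|_{(1)}$ or $\|\phi\|_{(2)}$. The first equivalence holds for suitable generating sets of every non-elementary hyperbolic group (Corollary \ref{powers}). In general the hope is false: on the modular group we compute $\|m_\phi\|_{cb}$ up to constants, and it is equivalent to none of the norms $\|\phi\|_{(l)}$. We do not obtain such a formula for every generating set, and we do not know whether this phenomenon can occur in a torsion-free hyperbolic group.

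Section \ref{sec-radial} is devoted to Theorem \ref{hankel}, Section \ref{sec-heat} to Theorems \ref{transference} and \ref{main}, and Section \ref{sec-modular} to the modular group.

{\bf Notation:} $\N=\{0,1,\dots\}$, $S^1$ is the trace class, and $L^p(\hat\Gamma)$ is the noncommutative $L^p$ space of $\mathcal L(\Gamma)$. The norm of an unbounded multiplier is $+\infty$. We write $A\lesssim B$ for an inequality up to a constant factor, and $A\simeq B$ when it holds in both directions.

\section{Radial multipliers on relatively hyperbolic groups}\label{sec-radial}

\subsection{Reminders on Schur multipliers and relative hyperbolicity}
For a kernel $\kappa$, let $\|\kappa\|_{\rm S}$ be the norm of entrywise multiplication by $\kappa$ on bounded operators. It is the infimum of $\sup_x\|P(x)\|\sup_y\|Q(y)\|$ over all Hilbert space factorizations $\kappa(x,y)=\langle P(x),Q(y)\rangle$, see \cite[Theorem 5.1]{P01}. In particular it does not increase when arbitrary maps are substituted in the two variables. With $d(x,y)=|x^{-1}y|$, we have $\|m_\phi\|_{cb}=\|\phi\circ d\|_{\rm S}$ by \cite{BF84}. We will also use the inequalities, noted in \cite{MS17} and obtained by removing the first row,
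\begin{equation}\label{shift}
\|(a_{j+k+1})_{j,k}\|_{S^1}\leq\|(a_{j+k})_{j,k}\|_{S^1}\leq|a_0|+2\|(a_{j+k+1})_{j,k}\|_{S^1}.
\end{equation}

Let $\Gamma$ be relatively hyperbolic. Geodesics refer to the Cayley graph with metric $d$, which in general is not locally finite. We write $d_X\geq d$ for the word metric of $X$, whose balls are finite. We need two results of Osin \cite[Theorem 3.26 and Proposition 3.15]{Os06}. For $q=0$ they are the thinness of triangles and the Morse lemma.
\begin{itemize}
\item[(O1)] There is $\nu\in\N$ such that every vertex on a side of a geodesic triangle is within $d_X$-distance $\nu$ of a vertex on one of the other two sides.
\item[(O2)] Every vertex of a quasi-geodesic whose edges are labelled by $X$ is within $d_X$-distance $\varepsilon$ of a vertex of any geodesic with the same endpoints. Here $\varepsilon$ depends only on the quasi-geodesic constants.
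\end{itemize}
If $\Gamma$ is non-elementary, the usual ping-pong argument \cite{G87} gives a free subgroup $F$ of rank two on which $|\cdot|$ is comparable to the word length of $F$.

\subsection{Radial multipliers on trees}
Let $\cT$ be the rooted binary tree of finite words in the letters $+$ and $-$, with distance $d_\cT$. Two words are \emph{incomparable} if neither is a prefix of the other. The next lemma adapts the Toeplitz algebra argument of \cite{HSS10} so that it only involves incomparable pairs.

\begin{lemma}\label{tree}
If a kernel $\kappa$ on $\cT$ satisfies $\kappa(u,v)=\psi(d_\cT(u,v))$ for all incomparable $u,v$, then
\[\|(\psi(j+k+2)-\psi(j+k+4))_{j,k\geq0}\|_{S^1}\leq3\|\kappa\|_{\rm S}.\]
\end{lemma}
\begin{proof}
Define $s_\pm\delta_u=\delta_{u\pm}$ on $\ell^2(\cT)$. Then $V=(s_++s_-)/\sqrt2$ and $W=(s_+-s_-)/\sqrt2$ are isometries with orthogonal ranges. Put
\[Y=s_+s_-^*+s_-s_+^*=VV^*-WW^*,\qquad Y_{jk}=V^jYV^{*k}.\]
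The matrix of $Y_{jk}$ is supported on incomparable pairs at distance $j+k+2$, so $\kappa$ multiplies it by $\psi(j+k+2)$. Moreover
\[Y-VYV^*=V(1-VV^*+WW^*)V^*-WW^*.\]
The self-adjoint operators $1-VV^*+WW^*$ and $WW^*$ have norms $2$ and $1$ and ranges in $\ker V^*$, and the spaces $V^j\ker V^*$ are pairwise orthogonal. Hence, for a finite matrix $A$, the operator $Z=\sum A_{jk}(Y_{jk}-Y_{j+1,k+1})$ has norm at most $3\|A\|$.

The vectors $e_n=V^n\delta_\emptyset$ are orthonormal, and $Y_{jk}e_n=e_{n+j-k}$ for $n>k$. So $\xi_N=N^{-1/2}\sum_{n<N}e_n$ satisfies $\langle Y_{jk}\xi_N,\xi_N\rangle\to1$. Testing the entrywise product of $\kappa$ and $Z$ on $\xi_N$ gives
\[\Big|\sum A_{jk}(\psi(j+k+2)-\psi(j+k+4))\Big|\leq3\|\kappa\|_{\rm S}\|A\|.\qedhere\]
\end{proof}

\subsection{The sufficient condition}
We prove Theorem \ref{hankel}(i). Add to the Cayley graph one vertex for each coset $g\Lambda_i$, joined to the elements of this coset by edges of length $1/2$. This extends $d$ without changing it on $\Gamma$. We call \emph{sites} the group elements and these cosets.

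For $g\in\Gamma$, let $N(g)$ be the set of sites that are, or contain, an element within $d_X$-distance $\nu+1$ of $g$. These sets have bounded cardinality, and $d(g,w)\leq D:=\nu+2$ for $w\in N(g)$. For each $x\in\Gamma$ fix a geodesic $p_x(0)=x,\dots,p_x(|x|)=1$. For $0\leq j\leq|x|$ put
\[U_j(x)=\bigcup\{N(p_x(a)):0\leq a\leq|x|,\ |a-j|\leq2D+1\}.\]
Note that $|d(x,w)-j|\leq3D+1$ for $w\in U_j(x)$.

\begin{lemma}\label{meeting}
Let $j,k\in\N$ satisfy $|x|-j=|y|-k\geq0$, and let $n=j+k+\epsilon$ with $\epsilon\in\{0,1\}$. Then $d(x,y)\leq n$ if and only if some $w\in U_j(x)\cap U_k(y)$ satisfies $d(x,w)+d(w,y)\leq n$.
\end{lemma}
\begin{proof}
One direction is the triangle inequality. Assume that $d(x,y)\leq n$ and put $\beta(a)=a+d(p_x(a),y)$. We have $\beta(0)\leq n$, $\beta(a+1)\leq\beta(a)+2$ and $\beta(|x|)\geq n-1$. So the largest $a_0$ with $\beta(a_0)\leq n$ satisfies $\beta(a_0)\in\{n-1,n\}$.

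Take a geodesic from $p_x(a_0)$ to $y$. Let $v$ be its last vertex within $d_X$-distance $\nu$ of some $p_x(a)$ with $a\geq a_0$. If $v=y$, put $w=y$ and $b=0$. Otherwise, by (O1), the next vertex $v'$ is within $d_X$-distance $\nu$ of some $p_y(b)$. We then put $w=v$ if $v^{-1}v'\in X$, and otherwise $w=v\Lambda_i$, where $v^{-1}v'\in\Lambda_i$. In all cases $w\in N(p_x(a))\cap N(p_y(b))$ and
\[a_0+d(p_x(a_0),w)+d(w,y)=\beta(a_0).\]
This gives $d(x,w)+d(w,y)\leq n$ and $|a+b-\beta(a_0)|\leq2D$. The latter implies $|(a-j)+(b-k)|\leq2D+1$. On the other hand,
\[|(a-j)-(b-k)|=\big||p_y(b)|-|p_x(a)|\big|\leq2D.\]
So $|a-j|$ and $|b-k|$ are at most $2D+1$, and $w\in U_j(x)\cap U_k(y)$.
\end{proof}

For $j\leq|x|$ and $k\leq|y|$ define
\begin{align*}
A_j(x)&=\{(w,d(x,w)-j):w\in U_j(x)\},\\
B_k^\epsilon(y)&=\{(w,s):w\in U_k(y),\ s\in\tfrac12\Z,\ |s|\leq3D+1,\ s+d(w,y)\leq k+\epsilon\}.
\end{align*}
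For larger indices let both sets be $\{*\}$, where $*$ is a new symbol. All these sets have at most $M$ elements, for a constant $M$. By Lemma \ref{meeting} and the inequality $d(x,y)\leq|x|+|y|$, whenever $|x|-j=|y|-k$ we have
\begin{equation}\label{intersect}
A_j(x)\cap B_k^\epsilon(y)\neq\emptyset\iff d(x,y)\leq j+k+\epsilon.
\end{equation}
Following Ozawa \cite{O08}, we attach to a finite set $A$ the vectors
\[\eta^+(A)=\sum_{\emptyset\neq Z\subset A}\delta_Z,\qquad\eta^-(A)=\sum_{\emptyset\neq Z\subset A}(-1)^{\#Z+1}\delta_Z.\]
Their squared norms are less than $2^{\#A}$, and $\langle\eta^+(A),\eta^-(B)\rangle$ is $1$ if $A$ meets $B$ and $0$ otherwise.

Suppose that $\|\phi\|_{(1)}<\infty$ and put $h_n=\phi(n)-\phi(n+1)$. By \eqref{shift} we can write $h_{j+k+\epsilon}=\langle\alpha^\epsilon_j,\beta^\epsilon_k\rangle$, with $\sum_j\|\alpha_j^\epsilon\|^2$ and $\sum_k\|\beta_k^\epsilon\|^2$ at most $\|\phi\|_{(1)}$. In particular $\sum|h_n|<\infty$. The vectors
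\[P^\epsilon(x)=\sum_{j\geq0}\delta_{|x|-j}\otimes\alpha^\epsilon_j\otimes\eta^+(A_j(x)),\qquad Q^\epsilon(y)=\sum_{k\geq0}\delta_{|y|-k}\otimes\beta^\epsilon_k\otimes\eta^-(B^\epsilon_k(y))\]
have squared norms at most $2^M\|\phi\|_{(1)}$. Subject to $j-k=|x|-|y|$, the sum $j+k+\epsilon$ takes every integer value $n\geq\big||x|-|y|\big|$ exactly once. So \eqref{intersect} yields
\[\sum_{\epsilon=0,1}\langle P^\epsilon(x),Q^\epsilon(y)\rangle=\sum_{n\geq d(x,y)}h_n=\phi(d(x,y))-\lim_n\phi(n).\]
Therefore $\|m_\phi\|_{cb}\leq(2^{M+1}+1)\|\phi\|_{(1)}$, which is Theorem \ref{hankel}(i).

\subsection{The necessary condition}
A quasi-isometrically embedded tree is not enough here, since $\phi$ has no regularity. We need trees on which the distance is known exactly. The finiteness argument below is in the spirit of the rationality of stable lengths in hyperbolic groups \cite{G87,D96}.

\begin{prop}\label{exact}
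Let $\Gamma$ be non-elementary. There are integers $L\geq1$ and $c_0$ with the following property. For every integer $c\in[c_0,c_0+L)$ there are maps $x,y\colon\cT\to\Gamma$ such that
\[d(x(u),y(v))=L\,d_\cT(u,v)+c\quad\text{for all incomparable }u,v.\]
\end{prop}
\begin{proof}
\emph{Step 1: cutting geodesics.} Let $a,b$ be free generators of $F$. Spelled in the alphabet $X$, reduced words in $a,b$ are quasi-geodesics with uniform constants. Let $\varepsilon$ be given by (O2), put $R=\varepsilon+2\nu+1$, and let $B$ be the $d_X$-ball of radius $R$ about $1$. We claim that for every reduced product $w=w'w''$ in $F$, and all $s,s'\in\Gamma$ with $|w'|\geq|s|+R$ and $|w''|\geq|s'|+R$,
\begin{equation}\label{cut}
|s^{-1}w'w''s'|=\min_{\gamma\in B}\big(|s^{-1}w'\gamma|+|\gamma^{-1}w''s'|\big).
\end{equation}
Indeed, a geodesic $[1,w]$ has a vertex within $d_X$-distance $\varepsilon$ of $w'$. Applying (O1) twice, we find a vertex of $[1,s]\cup[s,ws']\cup[ws',w]$ within $d_X$-distance $R-1$ of $w'$. The assumptions on $s,s'$ exclude the first and last sides. So $[s,ws']$ meets $w'B$, and \eqref{cut} follows.

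We now replace $a,b$ by large powers, keeping $R$, so that $|w|\geq2R$ for all $w\in F\setminus\{1\}$.

\emph{Step 2: an idempotent.} For $w\in F\setminus\{1\}$ consider the matrix $T(w)=(|\gamma^{-1}w\gamma'|)_{\gamma,\gamma'\in B}$. Then $T(w^{-1})$ is the transpose $T(w)^\top$. By \eqref{cut}, $T(w'w'')=T(w')\odot T(w'')$ for reduced products, where $\odot$ is the min-plus product
\[(A\odot A')_{\gamma\gamma'}=\min_{\gamma''\in B}(A_{\gamma\gamma''}+A'_{\gamma''\gamma'}).\]
The entries of $T(w)$ are integers within $2R$ of $|w|$. So, modulo adding a constant to all entries, $T$ maps the positive words in $a,b$ homomorphically onto a finite semigroup.

Every element of a finite semigroup has an idempotent power. Hence there are $i\neq i'$, and powers $P$ of $a^ib$ and $P'$ of $a^{i'}b$, whose images are the same idempotent. By adjusting the constant, we represent this idempotent by an integer matrix $E$ with $E\odot E=E$. The words $w_+=PP'$ and $w_-=P'P$ are distinct, have the same number of letters, and satisfy
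\[T(w_+)=T(w_-)=E+L\]
for one integer $L$. Since $T(w_+^n)=E+nL$ and $|w_+^n|\to\infty$, we have $L\geq1$. The reduced form of $J=w_+^{-1}w_-$ begins with $b^{-1}$ and ends with $b$.

\emph{Step 3: the trees.} For $u=u_1\cdots u_n\in\cT$ put $g_u=w_{u_1}\cdots w_{u_n}$. Let $t_0=1,\dots,t_N=w_+$ be a geodesic. Choose $k$ such that all reduced words with at least $k$ letters have length at least $N+R$, and put
\[x_i(u)=g_uw_+^{k+1}t_i,\qquad0\leq i\leq N.\]
Suppose that $u=p{+}u'$ and $v=p{-}v'$. Then $x_i(u)^{-1}x_j(v)=t_i^{-1}w_+^{-k}\,w\,w_+^kt_j$, where $w=(g_{u'}w_+)^{-1}J(g_{v'}w_+)$. The product $w_+^{-k}(g_{u'}w_+)^{-1}J(g_{v'}w_+)w_+^k$ is reduced, and
\[T(w)=E^\top\odot T(J)\odot E+L\,d_\cT(u,v).\]
Two applications of \eqref{cut} give
\begin{align*}
d(x_i(u),x_j(v))&=\min_{\gamma,\gamma'\in B}\big(|t_i^{-1}w_+^{-k}\gamma|+T(w)_{\gamma\gamma'}+|\gamma'^{-1}w_+^kt_j|\big)\\
&=L\,d_\cT(u,v)+c(i,j),
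\end{align*}
where the integer $c(i,j)$ does not depend on $u,v$. If instead $u=p{-}u'$ and $v=p{+}v'$, the symmetry of $d$ gives the same formula with $c(j,i)$.

It remains to find $i,j$ with $c(i,j)=c(j,i)=c$. Put $c_0=c(0,0)$. Since $x_N(u)=x_0(u{+})$, we have $c(N,N)=c_0+2L$. Also, $c(i,j)$ changes by at most $1$ when one index changes by $1$. So if an integer $c\in[c_0,c_0+L)$ is not of the form $c(i,i)$, there is $i$ with $c(i,i)=c-1$ and $c(i+1,i+1)=c+1$. This forces $c(i,i+1)=c(i+1,i)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel}(ii) and (iii)]
Put $l=2L$, $h_n=\phi(n)-\phi(n+l)$ and $n_0=c_0+2L\geq0$. Proposition \ref{exact} and Lemma \ref{tree} give
\[\|(h_{L(j+k)+c})_{j,k}\|_{S^1}\leq3\|m_\phi\|_{cb}\]
for $n_0\leq c<n_0+L$. By \eqref{shift} this holds for all $c\geq n_0$. Splitting the rows and columns according to their residues modulo $L$, we obtain
\[\|(h_{j+k+n_0})_{j,k}\|_{S^1}\leq3L^2\|m_\phi\|_{cb}.\]
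Since $\sup|\phi|\leq\|m_\phi\|_{cb}$, part (ii) follows from $n_0$ applications of \eqref{shift}.

For (iii), the Hankel matrix in $\|f(t\cdot)\|_{(1)}$ is the submatrix, with indices in $l\N$, of the one in $\|f(t\cdot/l)\|_{(l)}$. So (iii) follows from (i) and (ii).
\end{proof}

\begin{corollary}\label{powers}
Let $\Gamma$ be a non-elementary hyperbolic group with a word length $|\cdot|$, and let $l$ be as in Theorem \ref{hankel}. For $n\geq l$, the radial multipliers for the generating set $\{g:|g|\leq n\}$ satisfy $\|m_\phi\|_{cb}\simeq\|\phi\|_{(1)}$.
\end{corollary}
\begin{proof}
The new length is $\lceil|g|/n\rceil$. The function $\tilde\phi(k)=\phi(\lceil k/n\rceil)$ satisfies $\tilde\phi(nk)-\tilde\phi(nk+l)=\phi(k)-\phi(k+1)$, so $\|\phi\|_{(1)}\leq\|\tilde\phi\|_{(l)}$. Apply Theorem \ref{hankel}(ii) to the old length and (i) to the new one.
\end{proof}

\section{The norm of $S_z^r$}\label{sec-heat}
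For $u\in C_c^\infty(0,\infty)$ and $\rho\geq0$ put
\[\cF u(\rho)=\int_0^\infty u(x)\frac{\sin\rho x}{\rho}\,dx.\]
Up to a constant, this is the Fourier transform in $\R^3$ of $u(|\xi|)/|\xi|$. We write $\|\cF u\|_p$ for its norm in $L^p(\R_+,\rho^2d\rho)$, and $M_p(f)$ for the lower limit in Theorem \ref{transference}. That theorem then reads
\begin{equation}\label{transf}
\|\cF(fu)\|_p\leq M_p(f)\,\|\cF u\|_p,\qquad2\leq p\leq\infty.
\end{equation}
We first deduce Theorem \ref{main}, and return to \eqref{transf} in \S\ref{sec-proof}.

Until then $f(x)=e^{-zx^r}$, so that $S^r_{tz}=m_{f(t^{1/r}\cdot)}$. The statement is unchanged if $z$ is conjugated or multiplied by a positive number, and we normalize $z$ accordingly. Implicit constants in \S\ref{sec-upper} and \S\ref{sec-lower} are absolute. We will use van der Corput's lemma \cite[Chapter VIII, \S1.2]{S93}: if $\Phi$ is real and $|\Phi''|\geq\mu$ on an interval $I$, then
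\[\Big|\int_Ie^{i\Phi}g\Big|\lesssim\mu^{-1/2}\big(\|g\|_{L^\infty(I)}+\|g'\|_{L^1(I)}\big).\]

\subsection{The upper bound}\label{sec-upper}
For $g(x)=\int\hat g(\xi)e^{i\xi x}d\xi$ put $\|g\|_A=\int|\hat g|$. This norm is invariant under dilations and modulations. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|g\|_A\lesssim(\|g\|_2\|g'\|_2)^{1/2}$.

\begin{lemma}\label{local}
If $g$ is smooth and supported in $[0,Y]$, then for every $t>0$
\[\Big\|\Big(\int_{t(j+k)}^{t(j+k+1)}g\Big)_{j,k\geq0}\Big\|_{S^1}\leq2Y\|g\|_A.\]
\end{lemma}
\begin{proof}
If $t\geq Y$, the only nonzero entry is $\int g$. Otherwise only the indices $j,k<Y/t$ matter, and there are at most $2Y/t$ of them. On these indices the matrix is
\[\int_0^t\int_\R\hat g(\xi)e^{i\xi s}\,(e^{i\xi tj}e^{i\xi tk})_{j,k}\,d\xi\,ds,\]
and each rank one matrix in the integral has trace norm at most $2Y/t$.
\end{proof}

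Take $z=1+ib$, so that $K=|z|$, and put $\varrho=\max(1,r)$. Fix $0\leq\psi\in C_c^\infty(1,2)$ with $\int\psi(v)\,dv/v=1$. On $(0,\infty)$ we have
\[f'=\varrho\int_0^\infty g_Y\,\frac{dY}Y,\qquad g_Y(x)=\psi((x/Y)^\varrho)f'(x),\]
and $g_Y$ is supported in $[0,2Y]$. With $s=Y^r$, a dilation and a modulation give $Y\|g_Y\|_A=Krs\|h_s\|_A$, where
\[h_s(x)=\psi(x^\varrho)\,x^{r-1}e^{-zsx^r+ibsrx}.\]
The modulation removes the linear part of the phase, and this is the source of the gain over \eqref{MS} near $r=1$. Since $dY/Y=ds/(rs)$, Lemma \ref{local} yields
\[\|f(t\cdot)\|_{(1)}\leq1+4\varrho K\int_0^\infty\|h_s\|_A\,ds.\]
The function $h_s$ is supported in $[1,2^{1/\varrho}]$. This interval has length at most $1/\varrho$, and on it $x^{r-1}\leq2$ and $|x^{r-1}-1|\leq2|r-1|/\varrho$. Hence
\[|h_s|\lesssim e^{-s},\qquad|h_s'|\lesssim\varrho\,e^{-s}(1+s)\big(1+Kr|r-1|/\varrho^2\big).\]
It follows that $\|h_s\|_A\lesssim e^{-s}(1+s)^{1/2}(1+Kr|r-1|/\varrho^2)^{1/2}$, and so
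\[\sup_{t>0}\|f(t\cdot)\|_{(1)}\lesssim\big(\varrho^2K^2+r|r-1|K^3\big)^{1/2}\simeq\Theta.\]
For the last equivalence, expand $\Theta^2=K+(r+|r-1|)K^2+r|r-1|K^3$ and use $K\geq1$ and $r^2=r+r(r-1)$. Theorem \ref{hankel}(i) now gives the upper bound on $\mathcal L(\Gamma)$.

\subsection{The lower bound}\label{sec-lower}
Take $z=e^{i\beta}$ with $0\leq\beta<\pi/2$, so that $K=1/\cos\beta$. We may assume that $M=M_\infty(f)$ is finite. By \eqref{transf}, the functional
\[\cF u\mapsto\cF(fu)(0)=\int_0^\infty xf(x)u(x)\,dx\]
has norm at most $M$ on a subspace of $C_0[0,\infty)$. The Hahn--Banach theorem gives a complex measure $\sigma$ on $[0,\infty)$, of total variation at most $M$, such that
\begin{equation}\label{sinc}
f(x)=\int\sinc(\rho x)\,d\sigma(\rho)\quad(x>0),\qquad\text{where }\sinc x=\frac{\sin x}x.
\end{equation}
Letting $x\to\infty$ shows that $\sigma(\{0\})=0$.

We compute the Mellin transform of $\sigma$. Let $\Pi(s)=\int_0^\infty x^se^{-x}dx$ be the Gamma function at $1+s$. For $0<\re s<1$,
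\[\int_0^\infty f(x)x^{s-1}dx=\frac{\Pi(s/r)z^{-s/r}}s,\qquad\int_0^\infty\sinc(x)x^{s-1}dx=\frac{\Pi(s)\cos(\pi s/2)}{s(1-s)}.\]
For $\lambda>1$, the functions $f(x)-f(\lambda x)$ and $\sinc x-\sinc\lambda x$ belong to $L^1(dx/x)$. By continuity, their Mellin transforms at $s=i\tau\neq0$ are the above expressions multiplied by $1-\lambda^{-s}$. We apply Fubini's theorem to these differences in \eqref{sinc}, choosing $\lambda$ with $\lambda^{s}\neq1$. For $\tau>0$ we obtain
\begin{equation}\label{mellin}
\hat\sigma(\tau):=\int\rho^{-i\tau}d\sigma(\rho)=\frac{(1-i\tau)\,\Pi(i\tau/r)\,e^{\beta\tau/r}}{\Pi(i\tau)\cosh(\pi\tau/2)}.
\end{equation}

Since $|\Pi(i\tau)|^2=\pi\tau/\sinh\pi\tau\simeq(1+\tau)e^{-\pi\tau}$, we have
\[|\hat\sigma(\tau)|\simeq(1+\tau)^{1/2}(1+\tau/r)^{1/2}e^{-(\pi/2-\beta)\tau/r}.\]
Let $I=[rK,2rK]$. As $\pi/2-\beta\leq\pi/(2K)$, this gives
\begin{equation}\label{modulus}
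|\hat\sigma(\tau)|\simeq\sqrt{K(1+rK)}\qquad(\tau\in I).
\end{equation}

A smooth argument of $\hat\sigma$ is $\Phi(\tau)=A(\tau/r)-A(\tau)-\arctan\tau$, where $A(\tau)=\arg\Pi(i\tau)$. Comparing the series with an integral, we get
\[A''(\tau)=-\operatorname{Im}\sum_{n\geq1}\frac1{(n+i\tau)^2}=\frac\tau{1+\tau^2}+O\Big(\frac1{1+\tau^2}\Big).\]
Thus $\tau^2A''(\tau)=\tau+O(1)$ for all $\tau>0$, and
\[\tau^2\Phi''(\tau)=\frac{1-r}r\,\tau+O(1)\]
uniformly in $r$ and $\tau$. If $K|r-1|$ exceeds a suitable absolute constant, then $|\Phi''|\gtrsim K|r-1|/|I|^2$ on $I$. We use van der Corput's lemma in this case and the trivial bound otherwise, to get
\[\sup_{\rho>0}\Big|\int_Ie^{-i\Phi(\tau)}\rho^{-i\tau}d\tau\Big|\lesssim|I|\,(1+|r-1|K)^{-1/2}.\]
Integration against $\sigma$ gives
\[\int_I|\hat\sigma|=\int_Ie^{-i\Phi}\hat\sigma\lesssim M\,|I|\,(1+|r-1|K)^{-1/2}.\]
Together with \eqref{modulus}, this is $M\gtrsim\Theta$.

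\subsection{The bounds on $L^p$}
In this subsection constants may depend on $r_0$, so that $\Theta\simeq K(1+|r-1|K)^{1/2}$. The upper bound follows by duality and interpolation, because $S^r_z$ is completely contractive on $L^2(\hat\Gamma)$.

For the lower bound we may assume by duality that $p\geq2$. We take $z=1+ib$ with $b\geq1$; for $0\leq b<1$ it is enough to note that $S_z^r(1)=1$. Let $u(x)=\psi(x)e^{ibx^r}$, with $\psi$ as in \S\ref{sec-upper}. Then $fu=\psi(x)e^{-x^r}$, so $\cF(fu)\gtrsim1$ on $[0,1/2]$ and $\|\cF(fu)\|_p\gtrsim1$. Plancherel's theorem gives $\|\cF u\|_2\lesssim1$.

We claim that $\|\cF u\|_\infty\lesssim1/\Theta$. Choose $\eta>0$, depending only on $r_0$, such that $rx^{r-1}\geq2\eta$ on $[1,2]$. If $\rho\geq\eta b$, van der Corput's lemma and the trivial bound give
\[|\cF u(\rho)|\lesssim b^{-1}(1+|r-1|b)^{-1/2}.\]
If $\rho\leq\eta b$, write $\sin(\rho x)/\rho=\frac x2\int_{-1}^1e^{is\rho x}ds$. The phase $bx^r+s\rho x$ has derivative at least $\eta b$, and two integrations by parts give $|\cF u(\rho)|\lesssim b^{-2}$. This proves the claim.

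By H\"older's inequality $\|\cF u\|_p\lesssim\Theta^{-(1-2/p)}$, and \eqref{transf} gives $M_p(f)\gtrsim\Theta^{1-2/p}$. This finishes the deduction of Theorem \ref{main}.

\subsection{The proof of the transference}\label{sec-proof}
Let $\Gamma$ and $f$ be as in Theorem \ref{transference}. Let $F\subset\Gamma$ be a free subgroup of rank two, chosen as in Section \ref{sec-radial} in the relatively hyperbolic case. Let $W_n$ be the sphere of radius $n$ for the word length of $F$; it has $4\cdot3^{n-1}$ elements.

The uniform measure on $W_n$ is the law at time $n$ of the non-backtracking walk, whose increments form a stationary irreducible Markov chain. By Kingman's subadditive ergodic theorem \cite{K68}, there is $L\geq0$ such that
\begin{equation}\label{drift}
|w|/n\to L\quad\text{in probability, for $w$ uniform in }W_n.
\end{equation}
Moreover $L>0$. In the relatively hyperbolic case this follows from the choice of $F$. For an ordinary word length it holds because the ball of radius $\eta n$ in $\Gamma$ has $o(3^n)$ elements when $\eta$ is small.

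The elements $\chi_n=\sum_{w\in W_n}\lambda_w$ generate a commutative algebra. By the spherical Plancherel theorem \cite[Chapter 3]{FP83}, it can be identified with an algebra of functions of $\theta\in[0,\pi]$ in such a way that the trace is the measure $\frac6\pi\frac{\sin^2\theta}{1+3\sin^2\theta}d\theta$ and
\[3^{-n/2}\chi_n=\tfrac23\cot\theta\sin n\theta+\tfrac43\cos n\theta\qquad(n\geq1).\]
For $u\in C_c^\infty(0,\infty)$ and real $N\geq1$, put $x_N(u)=\sum_{n\geq1}u(n/N)3^{-n/2}\chi_n$.

\begin{lemma}\label{scaling}
For $2\leq p\leq\infty$,
\[\lim_{N\to\infty}N^{3/p-2}\|x_N(u)\|_{L^p(\hat\Gamma)}=\tfrac23(6/\pi)^{1/p}\|\cF u\|_p.\]
\end{lemma}
\begin{proof}
Let $G(\theta)=\sum_nu(n/N)e^{in\theta}$. By the Poisson summation formula, for $|\theta|\leq\pi$,
\[|G(\theta)|\lesssim N(1+N|\theta|)^{-2},\qquad|G'(\theta)|\lesssim N^2(1+N|\theta|)^{-2},\]
with constants depending on $u$. The odd part of $G$ vanishes at $0$ and $\pi$. We bound its product with $\cot\theta$ by the mean value theorem for $\theta\leq1/N$ and for $\theta\geq\pi/2$, and directly in between. This gives
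\[|x_N(u)(\theta)|\lesssim N^2(1+N\theta)^{-2}\qquad(0\leq\theta\leq\pi).\]
By convergence of Riemann sums, $N^{-2}x_N(u)(\rho/N)\to\frac23\cF u(\rho)$ locally uniformly in $\rho\geq0$. The two facts give the case $p=\infty$. For $p<\infty$, substitute $\theta=\rho/N$ and use dominated convergence.
\end{proof}

Given a small $t>0$, put $N=1/(Lt)$ and
\[y_N=m_{f(t\cdot)}\big(x_N(u)\big)-x_N(fu)=\sum_ny_{N,n},\]
where
\[y_{N,n}=u(n/N)\,3^{-n/2}\sum_{w\in W_n}\Big(f\Big(\frac nN\cdot\frac{|w|}{Ln}\Big)-f\Big(\frac nN\Big)\Big)\lambda_w.\]
Only the $n$ with $n/N$ in the support of $u$ contribute. Since $f$ is bounded, and uniformly continuous on compact subsets of $(0,\infty)$, \eqref{drift} shows that $\max_n\|y_{N,n}\|_2\to0$. Hence $\|y_N\|_2=o(N^{1/2})$. Haagerup's inequality in $F$ \cite{H79} states that $\|y_{N,n}\|_\infty\leq(n+1)\|y_{N,n}\|_2$, so $\|y_N\|_\infty=o(N^2)$. By H\"older's inequality,
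\[\|y_N\|_p=o(N^{2-3/p}).\]
Now multiply the inequality
\[\|x_N(fu)\|_p\leq\|m_{f(t\cdot)}\|_{L^p\to L^p}\,\|x_N(u)\|_p+\|y_N\|_p\]
by $N^{3/p-2}$ and take the lower limit. Lemma \ref{scaling} gives \eqref{transf}, and Theorem \ref{transference} is proved.

\section{The case of the modular group}\label{sec-modular}
We end with an example in which the norm lies strictly between the two bounds of Theorem \ref{hankel}.

\begin{thm}\label{modular}
Let $\Gamma=\mathrm{PSL}_2(\Z)=\langle a,b\mid a^2=b^3=1\rangle$, with generating set $\{a,b,b^{-1}\}$. Then
\[\|m_\phi\|_{cb}\simeq\|\phi\|_{(4)}+\Big(\sum_{n\geq0}|\phi(n)-\phi(n+1)|^2\Big)^{1/2}.\]
\end{thm}

For $\phi(n)=i^ne^{-tn}$ and $t\to0$, the right-hand side is of order $t^{-1/2}$. The Hankel matrices have rank one, and $\|\phi\|_{(l)}$ is of order $1$ if $4$ divides $l$, and of order $t^{-1}$ otherwise. So $\|m_\phi\|_{cb}$ is equivalent to no $\|\phi\|_{(l)}$, and for this group the integer $l$ of Theorem \ref{hankel}(ii) must be a multiple of $4$.

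\begin{proof}
The triangles $\bar x=x\langle b\rangle$ of the Cayley graph are the vertices of a $3$-regular tree $T$, whose edges are the $a$-edges. Fix an end of $T$, so that every vertex has one parent and two children. Put $\epsilon(x)=0$ if the $a$-edge at $x$ leads to the parent of $\bar x$, and $\epsilon(x)=1$ otherwise. Let $n=d_T(\bar x,\bar y)$. We always have $|d(x,y)-2n|\leq1$. If neither of $\bar x,\bar y$ is equal to or an ancestor of the other, then
\begin{equation}\label{model}
d(x,y)=2n-1+\epsilon(x)+\epsilon(y).
\end{equation}
With the convention $\phi(-1)=\phi(0)$, put
\[\kappa(x,y)=\phi(2n-1+\epsilon(x)+\epsilon(y)),\qquad\kappa'=\phi\circ d-\kappa.\]
By \cite{HSS10}, $\|\psi\circ d_T\|_{\rm S}\lesssim\|\psi\|_{(2)}$ for every $\psi$. Applying this for each value of $(\epsilon(x),\epsilon(y))$, and using \eqref{shift}, we get $\|\kappa\|_{\rm S}\lesssim\|\phi\|_{(4)}$.

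Let $E$ be the $\ell^2$ norm in the statement. The kernel $\kappa'$ vanishes when \eqref{model} holds, and it always satisfies
\[|\kappa'(x,y)|\leq|\phi(2n-1)-\phi(2n)|+|\phi(2n)-\phi(2n+1)|.\]
A vertex has just one ancestor at each distance. So the part of $\kappa'$ where $\bar x$ is equal to or an ancestor of $\bar y$ has columns of $\ell^2$ norm $\lesssim E$, and the remaining part has rows of $\ell^2$ norm $\lesssim E$. Thus $\|\kappa'\|_{\rm S}\lesssim E$, which proves the upper bound.

For the lower bound, identify $\cT$ with the descendants of a vertex of $T$. By \eqref{model}, the conclusion of Proposition \ref{exact} holds with $L=2$ and $c_0=-1$. The proof of Theorem \ref{hankel}(ii) then gives $\|\phi\|_{(4)}\lesssim\|m_\phi\|_{cb}$, and hence $\|\kappa'\|_{\rm S}\lesssim\|m_\phi\|_{cb}$.

Fix $N$ and $\epsilon\in\{0,1\}$. In each triangle $v\in\cT$ of generation less than $N$, take the element $x$ with $\epsilon(x)=0$. In each triangle $w$ of generation $N$, take an element $y$ with $\epsilon(y)=\epsilon$. If $v$ is an ancestor of $w$ at distance $n$, then $d(x,y)=2n+\epsilon$, so the corresponding entry of $\kappa'$ is
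\[a_n=\phi(2n+\epsilon)-\phi(2n-1+\epsilon).\]
The other entries of this submatrix are zero. Factorize it as $\langle P(v),Q(w)\rangle$, and let $Q_v$ be the average of $Q(w)$ over the $w$ below $v$. For $v$ of generation $N-n-1$, with $1\leq n<N$, we have $\langle P(v{+}),Q_{v+}-Q_{v-}\rangle=a_n$. The vectors $\pm\frac12(Q_{v+}-Q_{v-})$ are the martingale differences of $Q$ for the uniform measure on generation $N$. By orthogonality,
\[\sum_{1\leq n<N}|a_n|^2\leq4\sup\|P\|^2\sup\|Q\|^2.\]
Letting $N\to\infty$, for both values of $\epsilon$, we obtain $E\lesssim\|\kappa'\|_{\rm S}+\sup|\phi|\lesssim\|m_\phi\|_{cb}$.
\end{proof}

\end{document}
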